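\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Vertex isoperimetry for permutations and multislices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the vertex-isoperimetric problem for the transposition graph on $S_n$ asymptotically. If $\A\subset S_n$ has measure $\alpha$, and neither $\alpha$ nor $1-\alpha$ is exponentially small, then the vertex-boundary of $\A$ has measure at least $(1-o(1))\sqrt{12/n}\,I(\alpha)$, where $I$ is the Gaussian isoperimetric function. The permutations with few excedances attain this bound, and for fixed $\alpha$ every near-extremal family is close to a translate of such a family. We prove the corresponding sharp inequality for every multislice. Its two-letter case underlies Friedgut's problem on intersections of iterated shadows.
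\end{abstract}

\section{Introduction}
Throughout, $[n]=\{1,\ldots,n\}$, and $\mu$ is the uniform probability measure on the finite set under discussion. The {\em vertex-boundary} $b(\A)$ of a set $\A$ of vertices of a graph consists of the vertices outside $\A$ with a neighbour in $\A$. Given non-negative integers $n_1,\ldots,n_q$ with sum $n\geq1$, the {\em multislice} $\M=\M(n_1,\ldots,n_q)$ is the set of words in $[q]^n$ in which each letter $c$ occurs $n_c$ times. Two words are adjacent if swapping two entries of one gives the other. For $q=2$ this is the Johnson graph on a layer of the discrete cube. When every $n_c$ is one, it is the {\em transposition graph} on $S_n$. We write $\Phi$ for the standard normal distribution function and put $I=\Phi'\circ\Phi^{-1}$, with $I(0)=I(1)=0$.

Let $\A\subset\binom{[n]}{n/2}$ have measure $1/2$, and let $r=\lceil\epsilon\sqrt n\rceil$ with $\epsilon$ small. Answering a question of Friedgut, Chau, Ellis and Tiba \cite{cet} proved that for large $n$ the $r$th iterated upper shadows $\partial^{+r}(\A)$ and $\partial^{+r}(\A^c)$ meet in measure $\Omega(\epsilon^2/\log(1/\epsilon))$. They conjectured the bound $\Omega(\epsilon)$, and suggested that $\{A:|A\cap[n/2]|>n/4\}$ is extremal. There is an isoperimetric problem behind this. Let $\X$ and $\Y$ be the complements of the two shadows in $\binom{[n]}{n/2+r}$. Two sets at distance at most $r$ in this layer have a common subset of size $n/2$, which lies in $\A$ or in $\A^c$. So $\X$ and $\Y$ are at distance greater than $r$, and the intersection of the shadows is the gap between them.

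In the whole cube, the vertex-isoperimetric problem was solved by Harper \cite{harper}. For the $k$th layer, Bollob\'as and Leader \cite{bl} record a conjectured solution, and Christofides, Ellis and Keevash \cite{cek} proved that $\mu(b(\A))\geq\frac15\sqrt{n/(k(n-k))}\,\mu(\A)(1-\mu(\A))$. Their bound has the right order of magnitude, but it cannot tell us which families are extremal. Less is known for the transposition graph, of which every multislice is a quotient. Maurey \cite{maurey} proved that it has Gaussian concentration at the scale $\sqrt n$ (see also \cite{bht}), and there are edge-isoperimetric inequalities for $S_n$ and for multislices \cite{aek,fklm,fow}. As far as we know, neither the sharp constant for the vertex problem nor a candidate extremal family had been identified for more than two letters.

The obvious candidates in $S_n$ turn out to be wrong. Take $\mu(\A)$ close to a fixed $\alpha\in(0,1)$. A ball of the transposition graph has boundary of measure $\Theta(1/\sqrt{\log n})$. The family $\{\sigma:|\sigma([n/2])\cap[n/2]|\leq t\}$, lifted from the example above, gives $(1+o(1))\sqrt{16/n}\,I(\alpha)$. One does better by counting {\em excedances}. The statistic $\exc(\sigma)=|\{i:\sigma(i)>i\}|$ changes by at most one under a transposition, although its variance is as large as $(n+1)/12$. We show that this cannot be improved.

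\begin{theorem}\label{thm:perm}
Let $\A\subset S_n$ have measure $\alpha$, where $\min\{\alpha,1-\alpha\}=e^{-o(n)}$. Then
$$\mu(b(\A))\geq(1-o(1))\sqrt{12/n}\;I(\alpha).$$
Throughout this range, the families $\{\sigma:\exc(\sigma)\leq t\}$ attain the bound asymptotically.
\end{theorem}

This is a case of a theorem about all multislices. Put
$$p_c=\frac{n_c}{n},\qquad v=\frac1{12}\Big(1-\sum_{c}p_c^3\Big),\qquad V=nv.$$
Cut $[0,1]$ into consecutive intervals of lengths $p_1,\ldots,p_q$, with midpoints $z_1,\ldots,z_q$, and define
$$\exc(w)=|\{i\in[n]: z_{w_i}>i/n\}|,\qquad \cE_t=\{w\in\M:\exc(w)\leq t\}.$$
For permutations this agrees with the definition above. For $q=2$ it counts, up to an additive constant, the occurrences of one letter in a block of about $n/2$ positions.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there is $\delta>0$ with the following property. If $\M$ is any multislice and $\A\subset\M$ satisfies $e^{-\delta V}\leq\mu(\A)\leq1-e^{-\delta V}$, then
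$$\mu(b(\A))\geq(1-\epsilon)\frac{I(\mu(\A))}{\sqrt V}.$$
If in addition $\A=\cE_t$ for some $t$, then $\mu(b(\A))\leq(1+\epsilon)I(\mu(\A))/\sqrt V$.
\end{theorem}

Here $\delta$ depends neither on the number of letters nor on their frequencies. Some restriction on the measure is needed, since for large $V$ and $\mu(\A)=1-e^{-V}$ the quantity $I(\mu(\A))/\sqrt V$ exceeds $\mu(\A^c)$. Iterating the theorem gives sharp concentration.

\begin{corollary}\label{cor:dist}
For every $\epsilon>0$ there is $\delta>0$ such that, if $\A,\B\subset\M$ are at distance greater than the integer $r\geq 0$ and both have measure at least $e^{-\delta V}$, then
$$\Phi^{-1}(\mu(\A))+\Phi^{-1}(\mu(\B))\leq-(1-\epsilon)r/\sqrt V.$$
\end{corollary}

For instance, if $r=o(n)$ then the permutations more than $r$ transpositions away from a half-sized family have measure at most $\exp(-(6-o(1))r^2/n)$. The constant $6$ is best possible; the usual martingale argument gives $2$.

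In Friedgut's problem, with $1\leq r=o(n)$, we have $V\sim n/16$, and $\mu(\X),\mu(\Y)\leq1/2$ by the local LYM inequality. Either one of these measures is $o(1)$, or Corollary \ref{cor:dist} shows that $1-\mu(\X)-\mu(\Y)$ is the Gaussian measure of an interval which contains zero and has length at least $(4-o(1))r/\sqrt n$. In both cases
$$\mu(\partial^{+r}(\A)\cap\partial^{+r}(\A^c))\geq(1-o(1))\big(\Phi(4r/\sqrt n)-\tfrac12\big).$$
This has the order conjectured in \cite{cet}, and for $r=o(\sqrt n)$ it matches the example given there asymptotically.

The excedance families are essentially the only extremal ones. For stability results in the cube and in Gaussian space, see \cite{kl} and \cite{eldan,mn} respectively.

\begin{theorem}\label{thm:stab}
For all $\zeta,\epsilon>0$ there is $\delta>0$ with the following property. Suppose that $n\geq1/\delta$ and $\max_cp_c\leq1-\zeta$. If $\A\subset\M$ satisfies $\zeta\leq\mu(\A)\leq1-\zeta$ and
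$$\mu(b(\A))\leq(1+\delta)I(\mu(\A))/\sqrt V,$$
then, after permuting the positions and renaming the letters, $\mu(\A\triangle\cE_t)\leq\epsilon$ for some $t$.
\end{theorem}

An easier form of our argument applies to the Cartesian powers $G^n$ of any finite connected graph $G$ with at least two vertices. Let $v(G)$ be the largest variance of a $1$-Lipschitz function on $G$. Alon, Boppana and Spencer \cite{abs} showed that $v(G)$ governs concentration in $G^n$ at distances $\sqrt n\ll r\ll n$. It does so already at distance one.

\begin{theorem}\label{thm:prod}
Fix $G$, and let $\A\subset G^n$ have measure $\alpha$, where $\min\{\alpha,1-\alpha\}=e^{-o(n)}$. Then $\mu(b(\A))\geq(1-o(1))I(\alpha)/\sqrt{v(G)n}$. For each fixed $\alpha\in(0,1)$, the bound is attained asymptotically by families of measure $\alpha+o(1)$.
\end{theorem}

We prove Theorem \ref{thm:main} by induction on $n$. The scheme is that of \cite{cek}, with $x(1-x)$ replaced by $I$, as in Bobkov's proof of the Gaussian isoperimetric inequality \cite{bobkov}. The loss at each step is controlled by the variance of the measures of the sections of $\A$. Comparing sections in pairs bounds this variance by about $\frac14\mu(b(\A))^2$, which for permutations is three times too large. To recover the factor of three, we use entropy to show that fixing two positions has a nearly additive effect on the measure of $\A$. This constrains most $2\times2$ submatrices of the matrix of sections. We then solve the resulting extremal problem for matrices, and it is here that the constant $12$ and the excedances appear.

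\section{Proof of Theorem \ref{thm:main}.}
Logarithms are natural, and $u^{\pm}=\max\{\pm u,0\}$. The function $I$ is concave and symmetric about $1/2$, and it satisfies
$$I''=-1/I,\qquad |I'|\leq\sqrt{2\log(1/I)},\qquad I(u)\sim u\sqrt{2\log(1/u)}\quad(u\to0).$$
Fix $\chi:[n]\to[q]$ taking each value $c$ exactly $n_c$ times. The map $\sigma\mapsto\chi\circ\sigma$ from $S_n$ to $\M$ preserves uniform measure, and when convenient we identify a subset of $\M$ with its preimage.

For an $n\times n$ matrix $g$, expectations, norms and inner products refer to independent uniform indices. We call $g$ {\em admissible} if its rows and columns sum to zero, and columns $k$ and $l$ are equal whenever $\chi(k)=\chi(l)$. The {\em centring} of $g$ is the matrix with entries $g_{ik}-\E_jg_{jk}-\E_lg_{il}+\E g$. Centring is an orthogonal projection, and has norm at most $4$ on $L^1$ and on $L^\infty$. Finally, put
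$$\xi(g)=\E\,(g_{ik}+g_{jl}-g_{il}-g_{jk}-1)^+ .$$
Thus $\xi(g)=0$ precisely when $\Lambda_g(\sigma):=\sum_ig_{i\sigma(i)}$ is $1$-Lipschitz on the transposition graph. We begin with the extremal problem for matrices.

\begin{theorem}\label{thm:matrix}
If $g$ is admissible, with entries in $[-8,8]$, then $\|g\|_2^2\leq v+O(\sqrt{\xi(g)})$.
\end{theorem}
\begin{proof}
Fix two columns $k,l$, and write $u_i=g_{ik}-g_{il}$. As $u$ has mean zero, we may define
$$e_{kl}=\E_iu_i^+=\E_iu_i^-=\tfrac12\E_i|u_i|,\qquad \Sigma_{kl}=e_{kl}-\E_iu_i^2.$$
Expanding the right-hand side below shows that
\begin{equation}\label{eq:pair}
e_{kl}\Sigma_{kl}=\E_{i,j}\big[u_i^+u_j^-(1-u_i+u_j)\big].
\end{equation}
Since $|u_i|\leq16$, we have $e_{kl}\Sigma_{kl}^-\leq256\,\E_{i,j}(u_i-u_j-1)^+$, and also $\Sigma_{kl}^-\leq\E_iu_i^2\leq32e_{kl}$. Hence $\E(\Sigma_{kl}^-)^2\leq2^{13}\xi(g)$, and so
\begin{equation}\label{eq:neg}
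\E\,\Sigma_{kl}^-=O(\sqrt{\xi(g)}).
\end{equation}

Now fix a row $i$, and order the letters so that the corresponding entries of this row are non-decreasing. Cut $[-1/2,1/2]$ into intervals of lengths $p_c$, in this order, and let $\rho_{ik}$ be the midpoint of the interval belonging to $\chi(k)$. A uniform point of an interval of length $p$ has variance $p^2/12$, so $\E_k\rho_{ik}^2=v$. The total frequency of the letters before $\chi(k)$, minus that of the letters after it, is $2\rho_{ik}$. Therefore
$$\E_{k,l}|g_{ik}-g_{il}|=4\,\E_k[g_{ik}\rho_{ik}].$$
(This is the calculation behind the classical comparison of mean difference with standard deviation; see \cite{plackett}.) Averaging over $i$ gives $\E e_{kl}=2\langle g,\rho\rangle$. As the rows of $g$ sum to zero, it follows that $\E\,\Sigma_{kl}=2\langle g,\rho\rangle-2\|g\|_2^2$. Equivalently,
\begin{equation}\label{eq:identity}
\|g\|_2^2+\|g-\rho\|_2^2+\E\,\Sigma_{kl}=v.
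\end{equation}
The theorem follows from (\ref{eq:neg}) and (\ref{eq:identity}).
\end{proof}

Next we study sections. A {\em partial permutation} is a subset $P$ of $[n]^2$ with no two elements in the same row or column. If $\F\subset S_n$ has measure $\alpha$, let $\alpha_P$ be the proportion of the permutations extending $P$ that lie in $\F$. We write $\alpha_{ik}$ and $\alpha_{ik,jl}$ when $P$ is $\{(i,k)\}$ and $\{(i,k),(j,l)\}$ respectively. We shall use the permanent inequality of Carlen, Lieb and Loss \cite{cll}: for any $f_1,\ldots,f_n:[n]\to[0,\infty)$,
\begin{equation}\label{eq:cll}
\E_{\sigma\in S_n}\prod_if_i(\sigma(i))\leq\prod_i\big(\E_kf_i(k)^2\big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:sections}
Let $n\geq4$, let $\F\subset S_n$ have measure $\alpha>0$, and put $L=\log(e/\alpha)$ and $D_P=\alpha_P/\alpha$.
\begin{enumerate}
\item[(a)] If $P$ is a uniform partial permutation of size $s\leq n/2$, then $\E(\sqrt{D_P}-1)^2\leq4sL/n$.
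\item[(b)] If $\{(i,k),(j,l)\}$ is a uniform partial permutation of size two, then
$$\E|\alpha_{ik,jl}-\alpha_{ik}-\alpha_{jl}+\alpha|=O\big(\alpha(L/n)^{2/3}\big).$$
\end{enumerate}
\end{lemma}
\begin{proof}
Apply (\ref{eq:cll}) with $f_i(k)=\sqrt{D_{ik}}$, so that the right-hand side is one. Restricting the left-hand side to $\F$ and using Jensen's inequality, we get $\alpha\exp(\frac n2\E[D_{ik}\log D_{ik}])\leq1$. In other words,
$$\E[\alpha_{ik}\log(1/\alpha_{ik})]\geq(1-2/n)\,\alpha\log(1/\alpha).$$
Let $H_s=\E_{|P|=s}[\alpha_P\log(1/\alpha_P)]$. The last inequality, applied inside each section, gives $H_{s+1}\geq(1-2/(n-s))H_s$. Hence $H_s\geq(1-4s/n)H_0$ for $s\leq n/2$, and
$$\E[D_P\log D_P]=(H_0-H_s)/\alpha\leq4sL/n.$$
Part (a) follows, because $\E D_P=1$ and $(\sqrt D-1)^2\leq D\log D-D+1$ for all $D\geq0$.

In (b) the left-hand side is at most $4\alpha$, so we may assume that $n/L$ is large. Let $s=\lceil(n/L)^{1/3}\rceil$, and let $Z_1,\ldots,Z_s$ be independent uniform elements of $[n]^2$. If they form a partial permutation $P$ of size $s$, put $F=D_P-1$ and $Q=\sqrt{D_P}-1$; otherwise put $F=Q=0$. Then $F=2Q+Q^2$, and $\|Q\|_2^2\leq4sL/n$ by (a). Consider the orthogonal projection
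$$\Pi=\E[\,\cdot\mid Z_1,Z_2]-\E[\,\cdot\mid Z_1]-\E[\,\cdot\mid Z_2]+\E[\,\cdot\,].$$
The analogous projections for the $\binom s2$ pairs of variables are mutually orthogonal, and $Q$ is symmetric. So $\|\Pi Q\|_2^2\leq\|Q\|_2^2/\binom s2$, and
$$\|\Pi F\|_1\leq2\|\Pi Q\|_2+4\|Q\|_2^2=O\big(\sqrt{L/(ns)}+sL/n\big)=O\big((L/n)^{2/3}\big).$$
When $Z_1=(i,k)$ and $Z_2=(j,l)$ with $i\neq j$ and $k\neq l$, we have
$$\Pi F=\pi\big(D_{ik,jl}-1-(1-1/n)^2(D_{ik}+D_{jl}-2)\big),\qquad\text{where }\pi=\prod_{a=2}^{s-1}(1-a/n)^2\geq\tfrac12.$$
Deleting the factor $(1-1/n)^2$ changes this by $O(1/n)$ in $L^1$, and (b) follows.
\end{proof}

For $\A\subset\M$ we write $\alpha,\alpha_P$ for the measures of $\A$ and its sections, and $\beta,\beta_P$ for those of $b(\A)$. Swapping positions $i$ and $j$ maps $\A$ into $\A\cup b(\A)$, so
\begin{equation}\label{eq:swap}
\alpha_{jk}\leq\alpha_{ik}+\beta_{ik},\qquad\alpha_{ik,jl}\leq\alpha_{il,jk}+\beta_{il,jk}.
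\end{equation}
Given $h>0$ with $h\geq\beta$, define
\begin{equation}\label{eq:xy}
x_{ik}=(\alpha_{ik}-\alpha)/h,\qquad y_{ik}=\beta_{ik}/h.
\end{equation}
The matrix $x$ is admissible, and every column of $y$ has mean $\beta/h\leq1$. Averaging the first inequality of (\ref{eq:swap}) over $j$, or over $i$, shows that
\begin{equation}\label{eq:range}
-y_{ik}\leq x_{ik}\leq1.
\end{equation}

\begin{corollary}\label{cor:defect}
Let $n\geq4$, let $\alpha_*=\min\{\alpha,1-\alpha\}>0$, let $L=\log(e/\alpha_*)$, and let $\beta\leq h\leq1$. Then
$$\xi(x)=O\left(\frac{\alpha_*}{h}\Big(\frac Ln\Big)^{2/3}+\sqrt{\frac{\log(e/h)}n}\right).$$
\end{corollary}
\begin{proof}
Only quadruples with $i\neq j$ and $k\neq l$ contribute. By Lemma \ref{lem:sections}(b), applied to the smaller of $\A$ and $\A^c$, the quantity $h(x_{ik}+x_{jl}-x_{il}-x_{jk})$ differs from $\alpha_{ik,jl}-\alpha_{il,jk}$ by $O(\alpha_*(L/n)^{2/3})$ in $L^1$. By (\ref{eq:swap}), the latter is at most $h+|\beta_{il,jk}-\beta|$. Lemma \ref{lem:sections}(a) for $b(\A)$, together with the Cauchy--Schwarz inequality, gives $\E|\beta_{il,jk}-\beta|=O(\beta\sqrt{\log(e/\beta)/n})$. This last expression is increasing in $\beta$, so we may replace $\beta$ by $h$.
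\end{proof}

The following lemma contains the calculus needed for the inductive step.

\begin{lemma}\label{lem:step}
Let $\epsilon\in(0,1)$ and $B\geq2$, and let $K$ be sufficiently large in terms of $\epsilon$ and $B$. Suppose that $0<\eta<\min\{1/e,I(\alpha)\}$, that $W'\geq K\log(1/\eta)$ and that $0\leq W-W'\leq B$. Put
$$\omega=1-\eta/I(\alpha),\qquad h=(I(\alpha)-\eta)/\sqrt W.$$
Let $x,y$ be random variables with $\E x=0$, $\E y\leq1$ and $\alpha+hx\in[0,1]$, such that
$$-\max\{B,y\}\leq x\leq B,\qquad hy\geq(I(\alpha+hx)-\eta)/\sqrt{W'}.$$
Then, with $\hat x=\max\{x,-B\}$,
$$W-W'\leq(1+\epsilon)\,\omega\,\E\hat x^2\qquad\text{and}\qquad\E|y-1|=O_B(K^{-1/2}).$$
\end{lemma}
\begin{proof}
Wherever $I\geq\eta/2$ we have $|I'|\leq2\sqrt{W/K}$. Since $h\leq I(\alpha)/\sqrt W$, it follows that
$$I(u)\geq(1-2B/\sqrt K)I(\alpha)\geq I(\alpha)/(1+\epsilon)$$
for all $u\in[0,1]$ within $Bh$ of $\alpha$. Put $\lambda=\sqrt{W'/W}=1-O_B(1/K)$ and $\ell=I'(\alpha)/\sqrt W=O(K^{-1/2})$. If $|x|\leq B$, then Taylor's theorem and $I''=-1/I$ give
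$$\lambda y\geq\frac{I(\alpha+hx)-\eta}{h\sqrt W}\geq1+\ell x-\frac{(1+\epsilon)\omega}{2W}x^2.$$
If $x<-B$, then $y\geq|x|\geq2$, and so $\lambda y\geq1+\ell x$. Thus the random variable
$$\lambda y-1-\ell x+\frac{(1+\epsilon)\omega}{2W}\hat x^2$$
is non-negative. Taking expectations and using $\lambda\E y\leq\lambda\leq1-(W-W')/(2W)$ proves the first assertion. It also shows that this variable has mean $O_B(1/K)$. As $\E|x|=2\E x^+\leq2B$, the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.]
We start with the lower bound. Let $\epsilon\leq1/10$, and let $K$ be sufficiently large in terms of $\epsilon$; all implied constants below are absolute. Fix $\eta\in(0,1/e)$, and put $R=K\log(1/\eta)$. For each multislice, define
$$m=n-\max_cn_c,\qquad W=(1+5\epsilon)V+\min\{m,R\}+R.$$
We shall prove by induction on $n$ that every subset of every multislice satisfies
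\begin{equation}\label{eq:induct}
\beta\geq(I(\alpha)-\eta)/\sqrt W.
\end{equation}
This suffices. Indeed, the hypothesis of the theorem forces $\delta V\geq\log2$. So if we take $\eta=\epsilon I(\alpha)$ and $\delta$ is small enough, then $2R\leq\epsilon V$, and (\ref{eq:induct}) gives $\beta\geq(1-\epsilon)I(\alpha)/\sqrt{(1+6\epsilon)V}$. It remains only to rescale $\epsilon$.

If $m=0$ then $\M$ is a single point and (\ref{eq:induct}) is trivial. Suppose that $m\geq1$, that (\ref{eq:induct}) holds for all shorter words, and that
$$\beta<h:=(I(\alpha)-\eta)/\sqrt W.$$
In particular $I(\alpha)>\eta$. For each letter $c$ that occurs, let $V_c$ and $W_c$ be the parameters of the multislice obtained by reducing $n_c$ by one. Regarded as a function of real $n_1,\ldots,n_q\geq0$, the quantity $V$ has derivative
\begin{equation}\label{eq:deriv}
\frac{\partial V}{\partial n_c}=\frac1{12}\Big(1-3p_c^2+2\sum_dp_d^3\Big).
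\end{equation}
This lies in $[0,1/4]$, and is at least $1/24$ when $p_c\leq1/2$. Reducing $n_c$ by at most one moves $(p_1,\ldots,p_q)$ by $O(1/n)$ in $\ell^1$, so $V-V_c$ equals (\ref{eq:deriv}) up to an error $O(1/n)$. Reducing $n_c$ by one decreases $m$ by zero or one. Hence $0\leq(1+5\epsilon)(V-V_c)\leq W-W_c\leq2$.

Define $x$ and $y$ by (\ref{eq:xy}), and put $\hat x=\max\{x,-2\}$ and $\omega=1-\eta/I(\alpha)$. The vertex-boundary of a section of $\A$ is contained in the corresponding section of $b(\A)$. By the inductive hypothesis and (\ref{eq:range}), Lemma \ref{lem:step} therefore applies to each column, with $B=2$. For every $k$ it gives
\begin{equation}\label{eq:column}
W-W_{\chi(k)}\leq(1+\epsilon)\,\omega\,\E_i\hat x_{ik}^2,\qquad\E_i|y_{ik}-1|=O(K^{-1/2}).
\end{equation}

We first use a single column to show that $m$ is large. Fix a most frequent letter, and choose $k$ so that $c=\chi(k)$ is a different letter. Let $x^*=\max_ix_{ik}\in[0,1]$ and $x_i'=\max\{x_{ik},x^*-1\}$. By (\ref{eq:swap}),
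$$0\leq x_i'-\hat x_{ik}\leq x_i'-x_{ik}\leq|y_{ik}-1|.$$
So $x'$ has mean $O(K^{-1/2})$. Its variance is at most $1/4$, since it takes values in an interval of length one. Thus $\E_i\hat x_{ik}^2\leq1/4+O(K^{-1/2})$, and
\begin{equation}\label{eq:quarter}
W-W_c\leq\omega\big((1+\epsilon)/4+O(K^{-1/2})\big).
\end{equation}
Reducing $n_c$ decreases $m$ by one. If $m\leq R$, then $W-W_c\geq1$, contradicting (\ref{eq:quarter}). Hence $n>m>R\geq K$. Next, $p_c\leq m/n$ and $\sum_dp_d^3\geq(1-m/n)^3$, so (\ref{eq:deriv}) is at least $(1-2m/n)/4$. If $m\leq\epsilon n$, then
$$W-W_c\geq(1+5\epsilon)(1-2\epsilon)/4-O(1/K)\geq(1+2\epsilon)/4-O(1/K),$$
again contradicting (\ref{eq:quarter}). Hence $m>\epsilon n$, and so $v\geq m/(12n)>\epsilon/12$. Finally, $W-W_c\geq1/24$, so (\ref{eq:quarter}) also gives $\omega\geq1/24$.

We now use the whole matrix. Since $W\leq3n$, in the notation of Corollary \ref{cor:defect} we have
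$$h=\omega I(\alpha)/\sqrt W=\Omega\big(\alpha_*\sqrt{L/n}\big).$$
Moreover, $I(\alpha)>\eta$ implies that $L=O(\log(1/\eta))=O(n/K)$. The corollary yields
$$\xi(x)=O\Big((L/n)^{1/6}+\sqrt{(L+\log n)/n}\Big)=O(K^{-1/6}).$$
Let $g$ be the centring of $\hat x$; it is admissible, with entries in $[-8,8]$. By (\ref{eq:range}) and (\ref{eq:column}), we have $\|\hat x-x\|_1=O(K^{-1/2})$, and hence $\|g-x\|_1=O(K^{-1/2})$. Therefore $\xi(g)=O(K^{-1/6})$, and Theorem \ref{thm:matrix} gives
$$\|\hat x\|_2^2\leq\|g\|_2^2+O(K^{-1/2})\leq v+O(K^{-1/12}).$$
On the other hand, the average of (\ref{eq:deriv}) with weights $p_c$ is exactly $v$. Averaging (\ref{eq:column}) over $k$, we obtain
$$(1+5\epsilon)v\leq(1+\epsilon)v+O(K^{-1/12}).$$
As $v>\epsilon/12$, this is false for large $K$. This proves (\ref{eq:induct}), and with it the lower bound.

\medskip
We turn to the families $\cE_t$. Let $a_{ik}=\one[i/n<z_{\chi(k)}]$, so that $\exc=\Lambda_a$. If $i<j$ then $a_{ik}-a_{jk}\in\{0,1\}$ for every $k$, so a swap changes $\exc$ by at most one. Writing $F(t)=\mu(\cE_t)$ for integer $t$, we therefore have $\mu(b(\cE_t))\leq F(t+1)-F(t)$.

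For a matrix $g$ with zero row and column sums, Hoeffding's variance formula \cite{hoeffding} reads
\begin{equation}\label{eq:hoeffding}
\E\Lambda_g^2=\frac{n^2}{n-1}\|g\|_2^2.
\end{equation}
Let $\bar a$ be the centring of $a$. Column $k$ of $a$ has mean $z_{\chi(k)}+O(1/n)$. For fixed $i$, the numbers $z_c-\one[i/n<z_c]$ are the midpoints of intervals of lengths $p_c$ which tile an interval of length one, so with weights $p_c$ they have variance $v$. Thus $\|\bar a\|_2^2=v+O(1/n)$, and $\exc$ has variance $V+O(1)$.

The monotone column permanent theorem \cite{bhvw} says that if the columns of a real square matrix $a$ are non-increasing, then the polynomial $\sum_\sigma\prod_i(X+a_{i\sigma(i)})$ has only real zeros. For our $a$ this polynomial is $X^n\sum_\sigma(1+1/X)^{\exc(\sigma)}$. So the generating polynomial of $\exc$ has only real zeros, and $\exc$ is distributed as a sum of independent Bernoulli variables. In particular $F$ and $1-F$ are log-concave, and $\exc$ satisfies the central and local limit theorems as $V\to\infty$.

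It is enough to show that $F(t+1)-F(t)\leq(1+o(1))I(F(t))/\sqrt V$ along any sequence with $V\to\infty$ and $\min\{F(t),1-F(t)\}=e^{-o(V)}$. Write $t=\E\exc+\theta\sqrt V$. By Bernstein's inequality, $\theta=o(\sqrt V)$. If $\theta$ is bounded, the two limit theorems give what we want. If $\theta\to-\infty$, the standard moderate deviation estimate for sums of bounded independent variables gives
$$\log\Pr\big[\exc\leq\E\exc+u\theta\sqrt V\big]=-(1+o(1))u^2\theta^2/2$$
for each fixed $u>0$. Compare $u=1$ with $u$ slightly larger than one. By concavity, $\log F(t+1)-\log F(t)\leq(1+o(1))|\theta|/\sqrt V$. This is the required bound, since $I(F(t))\sim|\theta|F(t)$. If $\theta\to+\infty$, the same argument applies to $1-F$.
\end{proof}

For $S_n$ we have $V=(n-1/n)/12$, so Theorem \ref{thm:perm} follows.

\begin{proof}[Proof of Corollary \ref{cor:dist}.]
Let $\alpha_s$ be the measure of the set of words within distance $s$ of $\A$. For $s\leq r$ we have $\mu(\A)\leq\alpha_s\leq1-\mu(\B)$. So if $\delta$ is small enough, Theorem \ref{thm:main} gives $\alpha_{s+1}\geq\alpha_s+(1-\epsilon/2)I(\alpha_s)/\sqrt V$. As $I$ is concave and $|I'(\alpha_s)|=O(\sqrt{\delta V})$, we have $I\leq(1+O(\sqrt\delta))I(\alpha_s)$ within distance $I(\alpha_s)/\sqrt V$ of $\alpha_s$. Since $(\Phi^{-1})'=1/I$, it follows that $\Phi^{-1}(\alpha_{s+1})-\Phi^{-1}(\alpha_s)\geq(1-\epsilon)/\sqrt V$. Now sum over $s<r$.
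\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prod}.]
With $\epsilon,\eta,R$ as before, and $K$ now depending also on $G$, we prove (\ref{eq:induct}) for $W=(1+2\epsilon)v(G)n+R$. The case $n=0$ is trivial. Given a counterexample with $n$ minimal, let $h$ be the right-hand side of (\ref{eq:induct}). For each vertex $u$ of $G$, define $x_u,y_u$ as in (\ref{eq:xy}), using the section where the first coordinate is $u$. Then $0\leq y_u\leq|G|$, and $x_{u'}\leq x_u+y_u$ for adjacent $u,u'$. Hence $|x_u|\leq|G|^2$, and Lemma \ref{lem:step} applies with $B=|G|^2$. Its second assertion shows that $x$ is $(1+O_G(K^{-1/2}))$-Lipschitz. Its first then gives $(1+2\epsilon)v(G)\leq(1+\epsilon+O_G(K^{-1/2}))v(G)$, a contradiction.

For sharpness, consider the polytope of $1$-Lipschitz functions vanishing at a given vertex. Variance is convex, so it is maximized at an extreme point $f$. The edges along which $f$ changes by exactly one form a connected spanning subgraph, as otherwise $f$ could be shifted in either direction on one component. So $f$ is integer-valued and takes two consecutive values. The local limit theorem now shows that the families $\{(u_1,\ldots,u_n):\sum_if(u_i)\leq t\}$ attain the bound.
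\end{proof}

\section{Proof of Theorem \ref{thm:stab}.}
We argue along a sequence with $n\to\infty$. For uniformly bounded arrays, $X\approx Y$ means that $\E|X-Y|\to0$. The first step is to identify the near-extremal matrices in Theorem \ref{thm:matrix}.

\begin{lemma}\label{lem:rigid}
Let $g$ be admissible, with entries in $[-8,8]$. If $\xi(g)\to0$ and $\|g\|_2^2\geq v-o(1)$, then $g\approx\bar a$ after permuting the rows and renaming the letters.
\end{lemma}
\begin{proof}
We keep the notation of the proof of Theorem \ref{thm:matrix}. By (\ref{eq:neg}) and (\ref{eq:identity}), we have $g\approx\rho$ and $\E|\Sigma_{kl}|\to0$. Together with (\ref{eq:pair}) and $\xi(g)\to0$, this gives
$$\E\big[u_i^+u_j^-|1-u_i+u_j|\big]\to0,$$
where $k,l$ are now random too. We deduce that
\begin{equation}\label{eq:weighted}
\E\big[e_{kl}\,|u_i|\,|u_j|\,\dist(u_i-u_j,\mathbb Z)\big]\to0.
\end{equation}
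For the terms where $u_i,u_j$ have opposite signs, this is immediate. Where both are positive, write $e_{kl}=\E_{j'}u_{j'}^-$ and use the triangle inequality through $u_{j'}$. The terms where both are negative are handled in the same way.

We next remove the weights in (\ref{eq:weighted}). Fix $\gamma>0$. If $\chi(k)\neq\chi(l)$ and $|\rho_{ik}-\rho_{il}|\leq2\gamma$, then the whole interval of $\chi(l)$ in row $i$ lies within $4\gamma$ of $\rho_{ik}$. Since $g\approx\rho$, it follows that
$$\Pr[\chi(k)\neq\chi(l),\ |u_i|\leq\gamma]\leq8\gamma+o(1).$$
If $e_{kl}\leq\gamma/4$ then $|u_i|\leq\gamma$ for at least half of the rows, so also $\Pr[\chi(k)\neq\chi(l),\ e_{kl}\leq\gamma/4]\leq16\gamma+o(1)$. If $\chi(k)=\chi(l)$, then $u=0$. As $\gamma$ is arbitrary, we conclude that
$$\E\dist(g_{ik}+g_{jl}-g_{il}-g_{jk},\mathbb Z)\to0.$$

Fix $j$ and $l$ for which this remains true when averaging only over $i,k$, and for which $\E_k|g_{jk}-\rho_{jk}|\to0$. Rename the letters so that $\rho_{jk}=1/2-z_{\chi(k)}$, and put $\theta_i=\{g_{il}-g_{jl}\}$, where braces denote fractional parts. Then $\rho_{ik}+1/2$ and $\theta_i-z_{\chi(k)}$ agree modulo one, up to an error tending to zero in $L^1$. The first of these lies in $(0,1)$, and is within $\gamma$ of an endpoint with probability at most $4\gamma$. Hence
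\begin{equation}\label{eq:saw}
g_{ik}+\tfrac12\approx\{\theta_i-z_{\chi(k)}\}=\theta_i-z_{\chi(k)}+\one[\theta_i<z_{\chi(k)}].
\end{equation}
Permute the rows so that $\theta_i$ is non-decreasing. The indicator becomes $\one[i/n\leq\kappa_k]$, where $\kappa_k=\Pr_i[\theta_i<z_{\chi(k)}]$. Averaging (\ref{eq:saw}) over $i$ shows that $\kappa_k\approx z_{\chi(k)}+i_0/n$ for some integer $i_0$.

Centring fixes $g$ and annihilates functions of the row alone or of the column alone. So (\ref{eq:saw}) shows that $g$ is $o(1)$-close in $L^1$ to the centring of $\one[i/n\leq\kappa_k]$, hence to that of $\{i/n-\kappa_k\}$, and hence to that of $\{(i-i_0)/n-z_{\chi(k)}\}$. After a cyclic shift of the rows the last matrix is $\{i/n-z_{\chi(k)}\}$, whose centring is $\bar a$.
\end{proof}

For $f:S_n\to\mathbb R$, let $f_1$ be the orthogonal projection of $f$ onto the space of functions $\Lambda_g$ where $g$ has zero row and column sums. This space is the isotypic component of the partition $(n-1,1)$. We need the standard fact that $f_1$ accounts for most of what is learnt by revealing a few positions.

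\begin{lemma}\label{lem:reveal}
Let $f:S_n\to\mathbb R$ have mean zero, and let $T$ be a uniform $s$-subset of $[n]$, where $s\leq n/4$. Then
$$\E_T\big\|\E[f\mid\sigma|_T]\big\|_2^2\leq\frac s{n-1}\|f_1\|_2^2+\Big(\frac{2s}n\Big)^2\|f-f_1\|_2^2.$$
\end{lemma}
\begin{proof}
The average over $T$ of the projections $\E[\,\cdot\mid\sigma|_T]$ is convolution with a class function. Taking traces, its eigenvalue on the component of a partition $\lambda$ is the dimension of the space of $S_{n-s}$-fixed vectors in the corresponding irreducible representation, divided by the dimension of that representation. By the branching rule, this is the proportion of standard tableaux of shape $\lambda$ with $1,\ldots,n-s$ in the first row.

Let $d=n-\lambda_1$. The proportion is zero if $d>s$. Otherwise, let $N$ be the number of standard tableaux of shape $(\lambda_2,\lambda_3,\ldots)$. At most $\binom sdN$ tableaux have $1,\ldots,n-s$ in the first row. There are at least $\binom{n-d}dN$ in all, as one sees by placing $1,\ldots,d$ in the first row. So the eigenvalue is at most $(s/(n-d))^d$, which proves the lemma.
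\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}.]
Fix $\zeta$, and take a sequence of families satisfying the hypotheses with $\delta\to0$. Implied constants may depend on $\zeta$. We have $v\geq\zeta/12$, and by Theorem \ref{thm:main},
$$\beta=(1+o(1))I(\alpha)/\sqrt V=\Theta(n^{-1/2}).$$
Define $x,y$ by (\ref{eq:xy}) with $h=\beta$, and let $g$ be the centring of $\hat x=\max\{x,-2\}$. We have $|x|\leq1/\beta$, and $y\leq12(\sqrt y-1)^2$ whenever $y\geq2$. So (\ref{eq:range}) and Lemma \ref{lem:sections}(a), applied to $b(\A)$, give
$$\|g-x\|_2^2\leq\|\hat x-x\|_2^2\leq\beta^{-1}\E\big[y\one[y\geq2]\big]=O(n^{-1/2}\log n).$$
By Corollary \ref{cor:defect}, it follows that $\xi(g)\to0$.

Let $f=\one_\A-\alpha$. Since $\E[\Lambda_x\mid\sigma(i)=k]=\frac n{n-1}x_{ik}$, we have $f_1=\frac{n-1}n\beta\Lambda_x$. By (\ref{eq:hoeffding}),
\begin{equation}\label{eq:linear}
\|f_1-\beta\Lambda_g\|_2\to0,\qquad\|f_1\|_2^2=I(\alpha)^2\|g\|_2^2/v+o(1).
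\end{equation}

As in Eldan's treatment of the Gaussian case \cite{eldan}, we show that near-equality forces $f_1$ to be large. Fix $\gamma\in(0,1/4)$, reveal $\sigma$ on a uniform set $T$ of $\lfloor\gamma n\rfloor$ positions, and put $U=\E[f\mid\sigma|_T]$. The resulting section of $\A$ has measure $\alpha+U$ in a smaller multislice. The letter frequencies $p'_c$ of that multislice satisfy $\E\sum_c(p_c'-p_c)^2=O(1/n)$, so with probability $1-o(1)$ its parameter is $(1-\gamma+o(1))V$. Apply Theorem \ref{thm:main} to the sections and average, noting that $I=o(1)$ outside the range covered by the theorem. This gives $\beta\geq(\E I(\alpha+U)-o(1))/\sqrt{(1-\gamma)V}$, and so
\begin{equation}\label{eq:drop}
\E I(\alpha+U)\leq(1-\gamma/2)I(\alpha)+o(1).
\end{equation}

By Lemma \ref{lem:reveal}, $\E U^2\leq\gamma\|f_1\|_2^2+O(\gamma^2)+o(1)$. Write $U=Y+Z$, where $Y=\beta\,\E[\Lambda_g\mid\sigma|_T]$. The same lemma applied to $f-f_1$, together with (\ref{eq:linear}), gives $\E Z^2=O(\gamma^2)+o(1)$. A transposition changes $\Lambda_g$ by at most $32$, so revealing the positions of $T$ one at a time expresses $Y$ as a sum of martingale differences of size at most $32\beta$. Azuma's inequality then gives $\E|Y|^3=O(\gamma^{3/2})$. As $|U|\leq1$, we have $|U|^3\leq8|Y|^3+4Z^2$. Since $\E U=0$ and $\zeta\leq\alpha\leq1-\zeta$, Taylor's theorem yields
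$$\E I(\alpha+U)\geq I(\alpha)-\frac{\E U^2}{2I(\alpha)}-O(\E|U|^3)\geq I(\alpha)-\frac{\gamma\|f_1\|_2^2}{2I(\alpha)}-O(\gamma^{3/2})-o(1).$$
Comparing this with (\ref{eq:drop}) and letting $\gamma\to0$, we find that $\|f_1\|_2^2\geq I(\alpha)^2-o(1)$. By (\ref{eq:linear}), $\|g\|_2^2\geq v-o(1)$.

Since $\xi(-g)=\xi(g)$, we may apply Lemma \ref{lem:rigid} to $-g$. After permuting the positions and renaming the letters, $\|g+\bar a\|_2\to0$. Put $X=(\E\exc-\exc)/\sqrt V$, which is asymptotically standard normal and has $\E X^2\to1$. By (\ref{eq:hoeffding}) and (\ref{eq:linear}), $\|f_1-I(\alpha)X\|_2\to0$. As $\E[\one_\A f_1]=\|f_1\|_2^2$, we get $\E[\one_\A X]=I(\alpha)+o(1)$.

Let $\theta=\Phi^{-1}(1-\alpha)$. The event $\{X\geq\theta\}$ is one of the families $\cE_t$. It has measure $\alpha+o(1)$, and $\E[\one_{\cE_t}X]=I(\alpha)+o(1)$. Therefore
$$\E\big[\one_{\A\triangle\cE_t}|X-\theta|\big]=\E\big[(\one_{\cE_t}-\one_\A)(X-\theta)\big]\to0.$$
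The normal distribution has bounded density, so $\mu(\A\triangle\cE_t)\to0$, as required.
\end{proof}

\section{Conclusion and open problems}
Our results are asymptotic, and they do not determine the exact minimum. When $n$ is even, exactly half of all permutations have fewer than $n/2$ excedances. Theorem \ref{thm:stab} shows that every half-sized family with smallest boundary is close to a translate of this one, which suggests the following.

\begin{question}
For large even $n$, does $\{\sigma:\exc(\sigma)<n/2\}$ have the smallest vertex-boundary among all subsets of $S_n$ of size $n!/2$?
\end{question}

It would also be interesting to find the optimal expansion of subsets of $S_n$ of measure $e^{-cn}$, for fixed $c>0$. There the measures of the sections differ by constant factors, so Theorem \ref{thm:matrix} would have to be replaced by a non-linear statement. The natural problem is to maximize the relative entropy of a doubly stochastic matrix $(D_{ik})$, with respect to the uniform one, given an upper bound on all the ratios $D_{ik}D_{jl}/(D_{il}D_{jk})$.

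\end{document}
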